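# A complexity dichotomy for linear constraints over all places of ℚ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Fehm classified the complexity of linear systems over ℚ with inequalities and four kinds of unary $p$-adic valuation constraints. We classify every finite constraint language that contains addition and is first-order definable from $+$, $1$, $<$ and the comparisons $|x|_p\le|y|_p$, for any number of primes. Each such problem is in P or NP-complete. The dividing line is an explicit, decidable convexity condition.

## 1. Introduction

Let $\mathfrak L$ be the structure on ℚ with $+$, $1$, $<$ and the relations $|x|_p\le |y|_p$ for all primes $p$. For a finite set Γ of nonempty relations on ℚ, the problem $\mathrm{CSP}(+,\Gamma)$ asks whether a conjunction of constraints $x+y=z$ and $R(x_1,\dots,x_k)$, with $R\in\Gamma$, has a rational solution. The constant 1 is not built in, but Γ may contain the relation $\{1\}$.

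### Previous results

* Bodirsky and Fehm [BF, Theorems 5.9, 5.10, 6.3] classified the expansions of $(\mathbb Q;+,1)$ by $<$, $\le$ and the unary relations $\operatorname{ord}_p x\le c$, $\ne c$, $\ge c$, $=c$. The problem is in P, even with $p$ and $c$ in binary, if each prime occurs only with $\le,\ne$ or only with $\ge$. In the second case $=$ is also allowed when $p=2$. All other cases are NP-complete.
* Without valuations, Jonsson and Thapper [JT] proved that $\mathrm{CSP}(+,\Gamma)$ is in P or NP-complete whenever Γ is definable in $(\mathbb Q;+,1,<)$. This extended work of Bodirsky, Jonsson and von Oertzen [BJO].
* Guépin, Haase and Worrell [GHW] proved that the existential linear theory of $\mathbb Q_p$ is in NP.
* Fehm and Touchard [FT, Theorem 1.2 and the paragraph after it] proved that the theory of $\mathfrak L$ is decidable, and that it eliminates quantifiers once rational scalars are in the language.

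To my knowledge, no classification of all definable languages was known even for one prime without the order. We give one for all of $\mathfrak L$.

### Definitions

A *place* is a prime or $\infty$, and $\mathbb Q_\infty=\mathbb R$. Fix a finite set $S$ of places with $\infty\in S$. A *form* is an affine function with rational coefficients. A relation is *$S$-linear* if it is a Boolean combination of conditions $\ell(x)>0$ and $|\ell(x)|_p\le|\ell'(x)|_p$, where $\ell,\ell'$ are forms and $p\in S$. By [FT], every relation definable in $\mathfrak L$ is $S$-linear for some $S$, effectively.

Let $B\subseteq S$ and $U=S\setminus B$, and let $A\subseteq\mathbb Q^n$ be a nonempty affine subspace. For a finite set $F$ of forms that are nonconstant on $A$, call $x\in A$ *$(U,F)$-generic* if
$$f(x)\neq0\quad(f\in F)\qquad\text{and}\qquad |f(x)|_v>1\quad(f\in F,\ v\in U).$$
A statement holds *for all $U$-generic points* if there is an $F$ such that it holds for all $(U,F)$-generic points.

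Let $H_k=\{x\in\mathbb Q^k:\sum x_i=1\}$. Let $\Delta_{k,v}$ be the set of $x\in\mathbb Q_v^k$ with $\sum x_i=1$ whose coordinates lie in $\mathbb Z_p$ if $v=p$, and in $[0,1]$ if $v=\infty$.

**Definition.** A relation $R$ is *$B$-convex* if, for any $a_1,a_2,a_3\in R$, we have $x_1a_1+x_2a_2+x_3a_3\in R$ for all $U$-generic $x\in H_3$ that lie in $\Delta_{3,v}$ for every $v\in B$.

A *scaling* is a sequence of positive rationals $t_n$ such that $t_n-1$ has constant sign (possibly zero) and, at each $v\in S$, $t_n$ tends to a limit $\sigma_v\in\{0,1,\infty\}$. Its *type* σ consists of this sign and these limits, so there are at most $3^{|S|+1}$ types. Put
$$R^\sigma=\{a:\ t_na\in R\text{ for all large }n\}.$$
By Lemma 1 below, if $R$ is $S$-linear, then $R^\sigma$ is $S$-linear and depends only on σ.

### New results

**Theorem A.** *Let Γ be a finite set of nonempty $S$-linear relations. Then $\mathrm{CSP}(+,\Gamma)$ is in P if*

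*(a) every $R\in\Gamma$ contains the zero tuple, or*

*(b) there are a scaling type σ and a set $B\subseteq S$ such that, for every $R\in\Gamma$, we have $R\subseteq R^\sigma$ and $R^\sigma$ is $B$-convex.*

*Otherwise it is NP-complete. Conditions (a) and (b) are decidable from formulas defining Γ.*

If $\{1\}\in\Gamma$, then (b) forces $t_n=1$. The criterion then says that all relations of Γ are $B$-convex for a common $B$.

The algorithm also handles infinite families of relations with binary parameters. Given sets of places $B'\subseteq S'$, a *$B'$-Horn clause* is a disjunction of any number of *guards* and one *head*.

* The guards are $\ell\ne0$; $\operatorname{ord}_p\ell\le c$ and $\operatorname{ord}_p\ell\ne c$ for $p\in S'\setminus B'$; and $|\ell|>1$ if $\infty\notin B'$.
* The heads are $\ell=0$ (including $1=0$); $\operatorname{ord}_p\ell\ge c$ for $p\in B'$; $\operatorname{ord}_2\ell=c$ if $2\in B'$; and $\ell\ge0$ if $\infty\in B'$.

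**Theorem B.** *Fix a finite set Γ of $B$-convex $S$-linear relations. Satisfiability of conjunctions of Γ-constraints and $B'$-Horn clauses is decidable in polynomial time. The finite sets $S'\supseteq S$ and $B'\subseteq S'$, with $B'\cap S=B$, are part of the input. All coefficients, primes and bounds $c$ are given in binary.*

**Corollary C.** *Let $D$ be $\mathbb Q_p$ or $\mathbb Z_p$. Every finite constraint language on $D$ that contains addition and is first-order definable from $+$, $1$ and $|x|_p\le|y|_p$ has a CSP that is in P or NP-complete.*

The case $S=\{\infty\}$ of Theorem A recovers the dichotomy of [JT]. The hard cases of [BF] are instances of Theorem A, and its tractable cases are instances of Theorem B with $\Gamma=\emptyset$.

**Examples.** Note that $B$-convexity passes to affine slices.

1. Let $R_{p,q}(x,y)$ be the relation "$\operatorname{ord}_px\ge0\Rightarrow\operatorname{ord}_qy\ge\operatorname{ord}_qx$". The language $\{\{1\},\le,R_{2,3}\}$ is in P, with $B=\{3,\infty\}$. Indeed, in a generic combination the first coordinate is either constant or 2-adically large.
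2. Adding $R_{3,2}$ makes this language NP-complete. The slices $x=1$ force $2,3\in B$. The slice $y=1/3$ of $R_{2,3}$ is the complement of $\mathbb Z_{(2)}\cap\mathbb Z_{(3)}$, which is then not $B$-convex.
3. The language $\{x\neq0,\ \operatorname{ord}_3x\ge0,\ \operatorname{ord}_3x\ne1\}$ is in P, using $\sigma_3=0$. With the constant 1 it is NP-complete.

### Tools and credit

We use linear programming [Schr] and the following result.

> **[BF, Theorem 4.10].** Given a prime $p$, one can decide in polynomial time whether a linear system has a rational solution satisfying constraints $\operatorname{ord}_px_j\ge c_j$ and, if $p=2$, constraints $\operatorname{ord}_2x_j=c_j$. All data are in binary.

Our algorithm combines affine consistency from [JT], Horn propagation as in [JB], and the use of weak approximation in [BF]. The hardness proof adapts the polymorphism method [BJK]. Ultrafilters of linear maps replace polymorphisms, and a minimal idempotent of a compact semigroup replaces the passage to a core.

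## 2. Patterns and generic points

Write $A_v$ for the closure of an affine subspace $A$ in $\mathbb Q_v^n$. Put $A_B=\prod_{v\in B}A_v$ and $\mathbb Q_B=\prod_{v\in B}\mathbb Q_v$; an empty product is a point. *Weak approximation* [La, XII.1.2] says that $A$ is dense in $A_S$. It has the following consequence.

**(G)** For any nonempty open sets $O_v\subseteq A_v$ ($v\in B$) and any $F$, some $(U,F)$-generic point of $A$ lies in every $O_v$.

Indeed, the conditions $|f|_v>1$ ($f\in F$) define a nonempty open set at each $v\in U$, and hyperplanes are nowhere dense. The bound 1 in the definition of genericity can be replaced by any larger bound: multiply the forms by a nonzero rational that is small at all places of $U$.

Let $L$ be a finite set of forms. We always assume that $1\in L$ and that the linear parts of the forms span the dual space. The *$\infty$-pattern* of $x$ is the list of signs of the values $\ell(x)$, $\ell\in L$. Its *$p$-pattern* is the list of all comparisons between the numbers $|\ell(x)|_p$. Every $S$-linear relation is *described by* some $L$, meaning that membership depends only on the patterns at the places of $S$.

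A point $x\in A$ is *regular* in $A$ if every $\ell\in L$ that vanishes at $x$ vanishes on $A$. Near a regular point, the $v$-pattern is $v$-adically locally constant on $A$. Weak approximation therefore gives the following.

**(P)** Given regular points $x^{(v)}\in A$ for $v\in S$, there is a regular $x\in A$ that, for each $v$, has the $v$-pattern of $x^{(v)}$ and is $v$-adically as close to $x^{(v)}$ as desired.

**Lemma 1.** *Fix a scaling type σ, a place $v\in S$ and vectors $b_0,b_1,b_2$. The $v$-pattern of $b_0+tb_1+t^2b_2$ is the same for all rational $t>0$ that have the prescribed sign of $t-1$ and are $v$-adically close enough to $\sigma_v$. The set of $(b_0,b_1,b_2)$ with a given eventual pattern is $S$-linear and can be computed.*

*Proof.* The case $t=1$ is trivial. Otherwise put $z=t$, $t-1$ or $1/t$ according as $\sigma_v=0$, $1$ or $\infty$. Then $z$ is nonzero, has fixed sign, and tends to 0 at $v$. Up to a common positive factor, each $\ell(b_0+tb_1+t^2b_2)$ is a polynomial in $z$ whose coefficients are forms in the $b_i$. Its eventual sign (if $v=\infty$) or absolute value (if $v=p$) is that of its lowest nonzero term. Two such terms are compared first by degree and then by coefficient. ∎

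The next lemma is used for both the algorithm and the hardness proof.

**Lemma 2.** *Let $X\subseteq\mathbb Q^d$ be described by $L$, and suppose that*

**(E)** *for all $y,y'\in X$ and all $N$, there is a rational $t>0$ with $y+t(y'-y)\in X$, with $|t|_v\le2$ for $v\in B$, and with $|t|_v>N$ for $v\in U$.*

*Let $C$ be the closure in $\mathbb Q_B^d$ of the set of points of $X$ that are regular in $\mathbb Q^d$. Then all $U$-generic points of $\mathbb Q^d$ that lie in $C$ belong to $X$.*

*Proof.* Write $\ell^0=\ell-\ell(0)$. Choose $F$ so that generic points $x$ are regular and satisfy
$$|\ell(x)|_v>|\ell'(0)|_v\qquad(v\in U;\ \ell,\ell'\in L;\ \ell\text{ nonconstant}).$$
For nonconstant $\ell$, the number $\ell^0(x)$ then has the sign of $\ell(x)$ if $\infty\in U$, and the $p$-adic absolute value of $\ell(x)$ for $p\in U$.

Let such an $x$ lie in $C$. There is a regular $y\in X$ with the same patterns as $x$ at all $v\in B$. Choose a rational $\lambda>0$ so small at every $v\in S$ that $y+zx$ has the $v$-pattern of $y$ whenever $|z|_v\le2|\lambda|_v$. Then $y+\lambda x\in X$, so (E) gives a point $x'=y+t\lambda x\in X$.

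At $v\in B$, the point $x'$ has the pattern of $y$, hence that of $x$. At $v\in U$, use $\ell(x')=\ell(y)+t\lambda\ell^0(x)$ with $N$ large. If $v=\infty$, all signs agree with those at $x$. If $v=p$, the absolute values of the nonconstant forms have the same ratios as at $x$, and at both points they exceed those of the constant forms. So $x$ and $x'$ have the same patterns, and $x\in X$. ∎

A subset of $\mathbb Q_v^n$ is *convex* if it is closed under combinations with coefficients in $\Delta_{3,v}$. For $v=p$, the nonempty convex sets are the cosets of $\mathbb Z_p$-submodules. Such a set is open and closed in its affine span. We write $\operatorname{conv}_p$ for the convex hull.

**Lemma 3.** *Let $R$ be $B$-convex and described by $L$. Let $A$ be a nonempty affine subspace and put $X=R\cap A$. Suppose every $\ell\in L$ that vanishes on $X$ vanishes on $A$. Let $X^\circ$ be the set of points of $X$ that are regular in $A$, and let $C_v$ be the closure of $X$ in $A_v$. Then:*

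1. *For $v\in B$, the set $C_v$ is convex, has nonempty interior in $A_v$, and is the closure of $X^\circ$.*
2. *All $U$-generic points of $A$ that lie in $C_v$ for every $v\in B$ belong to $X$.*

*Proof.* Since $1\in L$, the set $X$ is nonempty. Apply $B$-convexity to a triple $(y,y',y)$ from $X$. By weak approximation, we can choose the generic coefficients so that $t=x_2$ is as in (E) and avoids any given finite set. So $X$ satisfies (E), and the line through two distinct points of $X$ contains infinitely many points of $X$.

Choose $y\in X$ at which as many forms of $L$ as possible are nonzero. If $\ell(y)=0\ne\ell(y')$ for some $\ell\in L$ and $y'\in X$, then all but finitely many points on the line through $y$ and $y'$ have more nonzero forms than $y$. This is impossible, so $y\in X^\circ$. By (P), each $C_v$ contains a neighbourhood of $y$.

Let $C$ be the closure of $X$ in $A_B$. By (G) and continuity, $C$ is closed under combinations with coefficients in $\prod_{v\in B}\Delta_{3,v}$. Choosing unit vectors independently at the different places shows that $C$ is the product of its projections. These projections are therefore closed. So they are the sets $C_v$, and they are convex.

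A closed convex set with nonempty interior is the closure of its interior. Hence the points of $C$ whose components avoid all proper hyperplanes $\ell=0$ of $A$ ($\ell\in L$) are dense in $C$. It follows that $X^\circ$ is dense in $C$; for $B=\emptyset$ this just says $X^\circ\neq\emptyset$. This proves part 1. Part 2 follows from Lemma 2 applied to $A\cong\mathbb Q^d$. ∎

## 3. Computing with one constraint

**Lemma 4.** *Fix a prime $p$, and let $L$ be a set of forms on $\mathbb Q^d$.*

1. *Every $p$-pattern of a regular point is attained at a regular point of bit size polynomial in that of $L$.*
2. *For fixed $d$, one can compute in polynomial time a cover of the regular points by sets $Z$ of regular points, each with constant $p$-pattern. For each $Z$ one also obtains this pattern and finite sets $Y,W\subseteq\mathbb Q^d$ with $\operatorname{conv}_pZ=\operatorname{conv}_pY+\operatorname{span}_{\mathbb Q_p}W$.*

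*Proof.* Ignore forms that are identically zero. A *chart* is a tuple $z_1,\dots,z_d\in L$ with independent linear parts. Put $z_0=1$ and write each $\ell\in L$ as $\ell=\sum_{i=0}^d\alpha_{\ell i}z_i$. Call a regular point $x$ *good* for the chart if
$$|\ell(x)|_p=\max_i|\alpha_{\ell i}z_i(x)|_p\qquad\text{for all }\ell\in L .$$

Every regular $x$ is good for some chart. To see this, choose a chart minimising $|z_1(x)\cdots z_d(x)/D|_p$, where $D$ is the determinant of the linear parts. Replacing $z_i$ by $\ell$ multiplies $D$ by $\alpha_{\ell i}$. Minimality thus gives $|\alpha_{\ell i}z_i(x)|_p\le|\ell(x)|_p$ for $i\ge1$. The ultrametric inequality gives the same bound for $i=0$, and then the required equality.

Write $z_i(x)=u_ip^{m_i}$ with $u_i$ a $p$-adic unit; thus $u_0=1$ and $m_0=0$. Put $N=1+2\max|\operatorname{ord}_p\alpha_{\ell i}|$, the maximum being over the nonzero coefficients. A *cell* is specified by the following data:

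* a chart;
* the residues $\bar u_i\in\{1,\dots,p-1\}$;
* an ordering of $\{0,\dots,d\}$ along which $m_i$ is nondecreasing;
* for each gap between consecutive $m_i$, either its value, if less than $N$, or the statement that it is *long*, that is, at least $N$.

These data determine all comparisons between the numbers $|\alpha_{\ell i}z_i(x)|_p$. They also determine whether the leading digits of the dominant terms of any $\ell$ cancel. So either no point of a cell is good for its chart, or all are good and have the same pattern. Keep the cells of the second kind.

The *base point* $x^*$ of a cell has $u_i=\bar u_i$ and all long gaps equal to $N$. Its exponents satisfy $|m_i^*|\le dN$, and $N$ is polynomial in the input size. This proves part 1. For fixed $d$ there are polynomially many cells, and each can be tested at its base point.

It remains to find the hull of a cell $Z$. Work in the coordinates $z_i$. Call $i\geq1$ *free* if it precedes 0 in the ordering and is separated from it by a long gap. On $Z$, the exponent $m_i$ is unbounded below if $i$ is free, and satisfies $m_i\ge m_i^*$ otherwise. Let Λ be the product module with factor $\mathbb Q_p$ at the free indices and $p^{m_i^*+1}\mathbb Z_p$ at the others. Adding $p^{m_i+1}$ to $z_i$ keeps a point in $Z$. Hence $\operatorname{conv}_pZ$ is invariant under translation by Λ.

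Given $x\in Z$, replace each $u_i$ by $\bar u_i$ and shorten every gap larger than $N+1$ to $N+1$. The result $x'$ is one of at most $2^d$ points of $Z$. At a non-free index, the exponents of $x$ and $x'$ either both equal $m_i^*$ or both exceed it. Hence $x-x'\in\Lambda$.

So let $Y$ consist of these points $x'$, together with the points obtained from $x^*$ by adding $p^{m_i^*+1}$ to one coordinate $z_i$. Let $W$ consist of the free coordinate directions. ∎

**Membership in NP.** The solution set of an instance of $\mathrm{CSP}(+,\Gamma)$ is described by a set $L$ of polynomial size. A solution $x$ is regular in the subspace $A$ cut out by the forms of $L$ that vanish at $x$. A certificate lists these forms and, for each $v\in S$, a regular point of $A$ with the $v$-pattern of $x$. Points of polynomial size exist by Lemma 4(1) and by linear programming. The verifier checks regularity and evaluates the constraints on the resulting patterns. This is sound by (P).

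**Lemma 5.** *Fix a $B$-convex relation $R$ described by $L$. Given a nonempty affine subspace $A$, one can in polynomial time find an $\ell\in L$ that vanishes on $R\cap A$ but not on $A$, or determine that none exists. In the second case one can compute the sets $C_v$ ($v\in B$) of Lemma 3 in polynomial time. Here $C_p$ is given as $\operatorname{conv}_pY+\operatorname{span}W$, and $C_\infty\subseteq A_\infty$ by inequalities $\pm\ell\ge0$ with $\ell\in L$.*

*Proof.* Subsets of $L$ cut out a bounded number of subspaces $A'\subseteq A$, and every point of $A$ is regular in one of them. For each nonempty $A'$, list the patterns of its regular points at each place, using Lemma 4 and linear programming. By (P), all combinations of these patterns occur. So we can determine which combinations occur in $R\cap A'$, and hence which forms vanish on $R\cap A$. If no suitable $\ell$ exists, then Lemma 3 applies, and we know which $v$-patterns occur in $X^\circ$.

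For $p\in B$, take the union of the cells in $A$ whose patterns occur in $X^\circ$. It contains $X^\circ$, and by (P) it lies in $C_p$. Its convex hull is closed, so that hull equals $C_p$. We obtain $Y$ and $W$ as the unions of the sets given by Lemma 4.

If $\infty\in B$, then (P) likewise shows that $C_\infty$ is the union of the closures of those chambers of the arrangement $L$ whose patterns occur in $X^\circ$. A convex finite union of polyhedra is a polyhedron. This one is full-dimensional in $A_\infty$, and its boundary lies in the hyperplanes of the arrangement. So it is defined by the inequalities $\pm\ell\ge0$ that hold on $X^\circ$. ∎

## 4. The algorithm

*Proof of Theorem B.* We maintain a list of equations satisfied by every solution. Let $A$ be their solution space; initially $A=\mathbb Q^n$. Whenever we add an equation, we reject if $A$ becomes empty and otherwise return to step 1. Call a clause *active* if, for each of its guards, the form is constant on $A$ and the guard is false there.

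1. If an active clause has a head $\ell=0$ that does not hold throughout $A$, add it.
2. Write each Γ-constraint as $R(\pi x)$, where π selects coordinates. Apply Lemma 5 to $R$ and $\pi(A)$. If it returns a form $\ell$, add $\ell(\pi x)=0$. Otherwise record the sets $C_v$.
3. For $v\in B'$, let $K_v\subseteq A_v$ be defined by the active heads belonging to the place $v$ and, if $v\in B$, by all the conditions $\pi x\in C_v$. Reject if some $K_v$ is empty.
4. If $\infty\in B'$ and a form in the inequalities defining $K_\infty$ vanishes on $K_\infty$ but not on $A$, add the corresponding equation. Otherwise accept.

*Running time.* Each new equation lowers $\dim A$. It comes from a list of forms fixed by the input, so coefficients do not grow from round to round. Questions about $K_\infty$ are linear programs. A condition $\pi x\in C_p$ is expressed by
$$\pi x=\sum_{y\in Y}\lambda_yy+\sum_{w\in W}\mu_ww,\qquad\sum_y\lambda_y=1,\qquad\operatorname{ord}_p\lambda_y\ge0 .$$
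All valuation conditions that arise are open, so the resulting system is solvable over $\mathbb Q_p$ exactly when it is solvable over ℚ. After naming the forms in the heads by new variables, we can decide whether $K_p=\emptyset$ by [BF, Theorem 4.10].

*Correctness.* Every solution lies in $A$ and in every $K_v$, so rejection is correct.

Suppose the algorithm accepts. Each $K_p$ is nonempty and open in $A_p$. If $\infty\in B'$, then every defining inequality of $K_\infty$ whose form is not zero on $A$ is strict at some point of $K_\infty$. Averaging these points shows that $K_\infty$ has nonempty interior in $A_\infty$.

By (G), applied to $S'$, for every $F$ there is an $(S'\setminus B',F)$-generic point $x\in A$ lying in all the $K_v$. Nonconstant forms on $\pi(A)$ pull back to nonconstant forms on $A$. So, for a large enough set $F$, Lemma 3(2) shows that $x$ satisfies all Γ-constraints. It also satisfies all active heads. An inactive clause has a guard that is either true throughout $A$ or has a nonconstant form. In the second case the guard holds at $x$ for a large enough $F$. Thus $x$ is a solution. ∎

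*Tractability in Theorem A.* Under (a), zero is always a solution. Under (b), replace every $R$ by $R^\sigma$. A solution of the old instance solves the new one. If $x$ solves the new instance, then $t_nx$ solves the old one for large $n$. Theorem B decides the new instance.

## 5. Hardness

Throughout this section, some relation of Γ does not contain the zero tuple.

### Ultrafilters of linear operations

For an ultrafilter ξ, "almost surely" (a.s.) means "on a set belonging to ξ". A property of $(x,y)$ holds $\xi\otimes\eta$-a.s. if, for ξ-almost all $x$, it holds for η-almost all $y$. We say that $y$ is chosen after $x$. This product is associative.

The ultrafilters on a set form a compact space, and taking images under a map is continuous. A map into a compact Hausdorff space, such as $\mathbb Q_v\cup\{\infty\}$, has a limit along ξ, and this limit depends continuously on ξ.

Let $\mathcal P_k$ be the compact set of ultrafilters on $\mathbb Q^k$ that contain all the sets
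$$X(R,a)=\Big\{x\in\mathbb Q^k:\ \sum x_ia_i\in R\Big\}\qquad(R\in\Gamma;\ a_1,\dots,a_k\in R).$$
It contains the principal ultrafilters at the unit vectors $e_i$. The family $(\mathcal P_k)$ is closed under two operations.

* *Minors.* For $g:[k]\to[m]$, take the image under $x\mapsto(\sum_{g(i)=j}x_i)_{j\in[m]}$.
* *Products.* Take the image of $\xi\otimes\eta$ under $(x,y)\mapsto(x_iy_j)_{i,j}$. Indeed, if all $a_{ij}\in R$, then a.s. all $\sum_ix_ia_{ij}\in R$, and we then apply η.

Put $w(x)=\sum x_i$. Taking $a_1=\dots=a_k$ in a relation that omits zero shows that $w(x)\ne0$ a.s. Let $\mathcal N_k$ be the image of $\mathcal P_k$ under $x\mapsto x/w(x)$. These are compact sets of ultrafilters on $H_k$, again closed under minors and products.

Identify $(1-t,t)\in H_2$ with $t$. Taking minors of products shows that $\mathcal N_2$ is closed under the operations $1-t$, $st$ and $s(1-t)+(1-s)t$. It also gives the following.

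**(C)** If $\xi,\xi'\in\mathcal N_k$ and $\theta\in\mathcal N_2$, then the image of $\xi\otimes\xi'\otimes\theta$ under $(x,x',t)\mapsto(1-t)x+tx'$ lies in $\mathcal N_k$.

Put $\rho_p=1$ and $\rho_\infty=1/2$. Let $E_v$ be the set of $x\in H_3$ at distance less than $\rho_v$ from some unit vector, in the $v$-adic maximum norm. Consider the condition

**(T)** for every $v\in S$, some $\xi\in\mathcal N_3$ does not contain $E_v$.

**Lemma 6.** *If (T) fails, then $\mathrm{CSP}(+,\Gamma)$ is NP-hard.*

*Proof.* For some $v$, every member of $\mathcal P_3$ contains the set $\{x: w(x)\ne0,\ x/w(x)\in E_v\}$. By compactness, some finite intersection $G$ of sets $X(R,a)$ is contained in this set. Note that $G$ contains $e_1,e_2,e_3$. Homogeneous linear equations can be expressed with addition and auxiliary variables, so membership in $G$ can be expressed by a fixed system of constraints.

We reduce from positive 1-in-3-SAT, which is NP-complete [Scha]. Introduce one new variable $u$. For each clause $(x,y,z)$, impose $(x,y,z)\in G$ and $x+y+z=u$. A Boolean solution gives a solution with $u=1$.

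Conversely, given a rational solution, we have $u\neq0$. Make $x$ true exactly when $|x/u-1|_v<\rho_v$. No number is at distance less than $\rho_v$ from both 0 and 1. So each clause has exactly one true entry. ∎

**Proposition 7.** *If (T) holds, then condition (b) of Theorem A holds.*

*Proof.* Let $U$ be the set of $v\in S$ at which some member of $\mathcal N_2$ has limit $\infty$, and put $B=S\setminus U$. Each coordinate of a member of $\mathcal N_k$ is a binary minor. So every $\xi\in\mathcal N_k$ has a limit in $\mathbb Q_B^k$, which we call its *$B$-limit*. The sets $M_k$ of these limits are compact, and they are closed under minors, products and (C).

**Step 1. For $k=2,3$ we have $M_k=\prod_{v\in B}\Delta_{k,v}$.**

The compact set $M_2\subseteq\mathbb Q_B$ is closed under powers and under $t\mapsto1-t$. Hence its elements satisfy $|t|_v\le1$ and $|1-t|_v\le1$ for all $v\in B$. This gives the inclusion $\subseteq$. For the converse it suffices to treat $k=3$.

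Let $p\in B$ be a prime. By (T), some $x\in M_3$ has a $p$-component that is not congruent to a unit vector modulo $p$. Its coordinates sum to 1, so two of them, say $x_1$ and $x_2$, are units at $p$. In the $2n$-fold product of $x$ with itself, at least $\binom{2n}{n}$ coordinates equal $u_n=(x_1x_2)^n$. So, for all integers $i,j\ge0$ and all large $n$,
$$\big(1-(i+j)u_n,\ iu_n,\ ju_n\big)\in M_3 .$$

Let $n=m!$ and $m\to\infty$. Then $u_n\to1$ at every prime of $B$ where $x_1x_2$ is a unit, including $p$. At all other places of $B$ we have $u_n\to0$; at the real place this holds because $0\le x_1x_2\le1/4$.

The nonnegative integers are dense in $\prod_q\mathbb Z_q$, where $q$ ranges over the primes of $B$. Since $M_3$ is closed, it therefore contains every point whose $p$-component lies in $\Delta_{3,p}$ and whose other components equal $e_1$. In particular, $M_2$ contains the element $\varepsilon_p$ that is 1 at $p$ and 0 elsewhere.

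Suppose $\infty\in B$. Then $\varepsilon_\infty=\prod_{p\in B\setminus\{\infty\}}(1-\varepsilon_p)$ also lies in $M_2$. The real components of the elements of $M_2$ form a closed subset of $[0,1]$ containing 0 and 1. By (T), this set contains some $r\in(0,1)$. By (C), it is closed under $(a,b)\mapsto(1-r)a+rb$. It therefore has no gap and equals $[0,1]$. By (C) again, every point of $\Delta_{3,\infty}$ is the real component of a point of $M_3$.

Finally, $(1-\varepsilon_v)x+\varepsilon_vx'$ is $x$ with its $v$-component replaced by that of $x'$. So the components can be prescribed independently.

**Step 2. For $k=2,3$, every $\delta\in M_k$ is the $B$-limit of some $\xi\in\mathcal N_k$ along which $|f|_v\to\infty$ for all $v\in U$ and all nonconstant forms $f$ on $H_k$.**

We may assume $U\ne\emptyset$. Let $\alpha,\beta\in\mathcal N_2$. Replacing α by the product $s_1\cdots s_n$ of $n$ copies raises all its limits to the $n$-th power. An equation $c^n=1/2$ holds for at most one $n$. So we can arrange that neither α nor β has limit $1/2$ at any place of $S$, without changing where their limits are infinite.

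For $r=s(1-t)+(1-s)t$ we have $1-2r=(1-2s)(1-2t)$. Hence, under $\alpha\otimes\beta$, the number $r$ tends to $\infty$ at every place where $s$ or $t$ does. Repeating this shows that the compact set $I\subseteq\mathcal N_2$ of ultrafilters with limit $\infty$ at all places of $U$ is nonempty.

Some $\theta\in I$ has $B$-limit 0. This is vacuous if $B=\emptyset$. Otherwise Step 1 provides $\eta\in\mathcal N_2$ with arbitrarily small nonzero $B$-limit. For $\theta'\in I$, the image of $\eta\otimes\theta'$ under $(s,t)\mapsto st$ lies in $I$, because $s\ne0$ a.s. and $t$ is chosen after $s$. Its $B$-limit is arbitrarily small, so compactness of $I$ gives θ.

Start with $x^{(0)}$ chosen according to a member of $\mathcal N_k$ with $B$-limit δ. Choose $t_1,\dots,t_k$ successively according to θ, and put
$$x^{(i)}=(1-t_i)x^{(i-1)}+t_ie_i .$$
By (C), the ultrafilter ξ of $x^{(k)}$ lies in $\mathcal N_k$, and its $B$-limit is δ. For any form $f$,
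$$f(x^{(i)})=f(e_i)+(1-t_i)\big(f(x^{(i-1)})-f(e_i)\big).$$
So either $f(x^{(i-1)})=f(e_i)=f(x^{(i)})$ a.s., or $|f(x^{(i)})|_v\to\infty$ for all $v\in U$. Once the second case occurs, it occurs for all later $i$. If it never occurs, then $f(e_1)=\dots=f(e_k)$, and $f$ is constant on $H_k$.

**Step 3. Choice of σ.**

Under products, $\mathcal P_1$ is a nonempty closed subsemigroup of the Stone–Čech compactification of the group $\mathbb Q^\times$. It is thus a compact right topological semigroup. Every such semigroup $\mathcal P$ has an idempotent τ for which $\tau\mathcal P\tau$ is a group with identity τ [HS, §§2.2 and 4.1]. Fix such a $\tau\in\mathcal P_1$. Then
$$\text{for every }\omega\in\mathcal P_1\text{ there is }\omega'\in\mathcal P_1\text{ with }\tau\omega\omega'\tau=\tau. \tag{1}$$
Indeed, take for $\omega'$ the inverse of $\tau\omega\tau$ in that group.

Since $\tau\tau=\tau$, we have $t>0$ τ-a.s., and every finite limit $c$ of τ satisfies $c^2=c$. The sign of $t-1$ is a.s. constant. So τ determines a scaling type σ. By Lemma 1,
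$$R^\sigma=\{a:\ ta\in R\ \ \tau\text{-a.s.}\}.$$
Since $\tau\in\mathcal P_1$, we have $R\subseteq R^\sigma$ for all $R\in\Gamma$.

**Step 4. Let $\xi\in\mathcal N_k$, and suppose that no nonconstant form on $H_k$ has ξ-limit 0 at any place of $S$. If $R\in\Gamma$ and $a_1,\dots,a_k\in R^\sigma$, then $\sum x_ia_i\in R^\sigma$ ξ-a.s.**

Let ξ come from $\tilde\xi\in\mathcal P_k$. Let $\omega\in\mathcal P_1$ be the image of $\tilde\xi$ under $w$, and take $\omega'$ from (1). Choose $(t,\tilde x,s,t')$ according to $\tau\otimes\tilde\xi\otimes\omega'\otimes\tau$, and put
$$x=\tilde x/w(\tilde x),\qquad b=\sum x_ia_i,\qquad u=t\,w(\tilde x)\,s\,t'.$$
Almost surely all $ta_i$ lie in $R$. Applying $\tilde\xi$, $\omega'$ and τ in turn gives $ub\in R$ a.s. By (1), the ultrafilter of $u$ is τ. We show that $ub$ and $t'b$ a.s. have the same pattern at each $v\in S$. It then follows that $t'b\in R$ a.s., which is the claim.

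Suppose $\sigma_v\in\{0,\infty\}$. The vector $b$ and the ratio $u/t'>0$ are fixed before $t'$ is chosen. With them fixed, both $u$ and $t'$ tend to $\sigma_v$. Lemma 1 gives the same pattern for both.

Suppose $\sigma_v=1$. Let $z$ be either $u$ or $t'$, and let $\ell$ be a form in a set describing $R$. Then
$$\ell(zb)=z\,\ell(b)+(1-z)\,\ell(0).$$
As a function of $x$, the value $\ell(b)$ is a form on $H_k$. There are two kinds of $\ell$.

* If this form is not identically zero, it is a.s. bounded away from 0 at $v$. Hence $\ell(zb)/\ell(b)\to1$.
* If it is identically zero, then $\ell(zb)=(1-z)\ell(0)\to0$.

The numbers $1-u$ and $1-t'$ a.s. have the same sign, possibly zero. For $v=\infty$, this shows that all signs agree. For $v=p$, forms of the first kind have absolute value $|\ell(b)|_p$ and exceed all forms of the second kind. Forms of the second kind are compared through $|\ell(0)|_p$, unless $u=t'=1$, in which case they all vanish. None of these comparisons depends on the choice of $z$.

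**Step 5. Each $R^\sigma$ is $B$-convex.**

Call $\delta\in M_k$ *irrational* if no nonconstant form on $H_k$ vanishes at any component $\delta_v$. There are only countably many forms. So, for $k=2,3$, irrational points are dense in $M_k$ by Step 1 and Baire's theorem. For irrational δ, the ultrafilter from Step 2 satisfies the hypothesis of Step 4.

Fix $a_1,a_2,a_3\in R^\sigma$ and put
$$X=\Big\{x\in H_3:\sum x_ia_i\in R^\sigma\Big\}.$$
This is an $S$-linear subset of $H_3\cong\mathbb Q^2$.

First take $k=3$ and an irrational δ. Along the ultrafilter from Step 2, the point $x$ tends to δ, is a.s. regular, and a.s. lies in $X$ by Step 4. Hence the closure of the regular points of $X$ in $(H_3)_B$ contains $\prod_{v\in B}\Delta_{3,v}$.

Next take $k=2$ and an irrational δ. Replacing $t$ by $1-t$ if necessary, we have $t>0$ a.s. Moreover, $|t|_v\le2$ a.s. for $v\in B$, and $|t|_v\to\infty$ for $v\in U$. Step 4 now shows that $X$ satisfies (E).

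By Lemma 2, $X$ contains all $U$-generic points of $H_3$ that lie in $\Delta_{3,v}$ for every $v\in B$. ∎

If (a) and (b) both fail, then (T) fails by Proposition 7, and Lemma 6 gives NP-hardness. Together with Sections 3 and 4, this proves the dichotomy in Theorem A.

## 6. Deciding the criterion, and the $p$-adic domains

*Decidability in Theorem A.* Condition (a) is immediate to check. The scaling types can be listed. By weak approximation, the only restrictions are that sign zero forces all limits to be 1, and that a real limit 0 or $\infty$ forces the sign. For each σ we can compute $R^\sigma$ by Lemma 1 and test $R\subseteq R^\sigma$ by [FT]. It remains to decide whether
$$\Gamma'=\{R^\sigma:R\in\Gamma\}\cup\{\{1\}\}$$
consists of $B$-convex relations for some $B$.

Fix a rational $r\in(1/4,1/2)$ that is a unit at all primes of $S$, and put
$$x(t)=(1-2r-t-t^2,\ r+t,\ r+t^2)\in H_3 .$$
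For $B\subseteq S$, take a scaling $t_n$ with limit 0 at the places of $B$ and limit $\infty$ at the others. Let $(*_B)$ be the following statement: for all $R\in\Gamma'$ and $a_1,a_2,a_3\in R$, we have $\sum x_i(t_n)a_i\in R$ for all large $n$. By Lemma 1, this is a computable sentence about $\mathfrak L$, so it is decidable.

Every nonconstant form on $H_3$ gives a nonconstant polynomial in $t$. So, for each $F$, the point $x(t_n)$ is eventually $(S\setminus B,F)$-generic. It also eventually lies in $\Delta_{3,v}$ for $v\in B$. Thus $B$-convexity of all relations of $\Gamma'$ implies $(*_B)$.

Conversely, assume $(*_B)$. The image of a nonprincipal ultrafilter on ℕ under $n\mapsto x(t_n)$ belongs to $\mathcal N_3$ for $\Gamma'$. It contains no $E_v$, because at each place it either is unbounded or tends to $(1-2r,r,r)$. So $\Gamma'$ satisfies (T). Since $\{1\}\in\Gamma'$, Proposition 7 gives a set $B_1$ such that all relations of $\Gamma'$ are $B_1$-convex.

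It therefore suffices to test $(*_B)$ for all $B\subseteq S$. This completes the proof of Theorem A. ∎

*Proof of Corollary C.* With $+$, $1$ and $|x|_p\le|y|_p$, the structures ℚ and $\mathbb Q_p$ have the same first-order theory [FT, Theorem 1.1(a)]. So the same formulas define the same CSP over both, and Theorem A applies to $\mathbb Q_p$.

A language Γ definable over $\mathbb Z_p$ is also definable over $\mathbb Q_p$. Its CSP over $\mathbb Z_p$ is polynomial-time equivalent to that of $(\mathbb Q_p;+,\mathbb Z_p,\Gamma)$. In one direction, constrain every variable to lie in $\mathbb Z_p$. In the other, use Gaussian elimination to remove the variables that occur only in unrestricted addition constraints. The remaining variables must lie in $\mathbb Z_p$. Clear denominators in the resulting homogeneous equations, and express them over $(\mathbb Z_p;+)$ by repeated doubling. ∎

## References

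[BF] M. Bodirsky, A. Fehm. Polynomial-time tractable problems over the $p$-adic numbers. MFCS 2025, LIPIcs 345, article 25. Numbering follows arXiv:2504.13536.

[BJK] A. Bulatov, P. Jeavons, A. Krokhin. Classifying the complexity of constraints using finite algebras. *SIAM J. Comput.* 34 (2005).

[BJO] M. Bodirsky, P. Jonsson, T. von Oertzen. Essential convexity and complexity of semi-algebraic constraints. *Log. Methods Comput. Sci.* 8(4) (2012).

[FT] A. Fehm, P. Touchard. Linear theories of global fields with absolute values. arXiv:2603.24720 (2026).

[GHW] F. Guépin, C. Haase, J. Worrell. On the existential theories of Büchi arithmetic and linear $p$-adic fields. LICS 2019.

[HS] N. Hindman, D. Strauss. *Algebra in the Stone–Čech Compactification*, 2nd ed. De Gruyter, 2012.

[JB] P. Jonsson, C. Bäckström. A unifying approach to temporal constraint reasoning. *Artificial Intelligence* 102 (1998).

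[JT] P. Jonsson, J. Thapper. Constraint satisfaction and semilinear expansions of addition over the rationals and the reals. *J. Comput. Syst. Sci.* 82 (2016). arXiv:1506.00479.

[La] S. Lang. *Algebra*, revised 3rd ed. Springer, 2002.

[Scha] T. Schaefer. The complexity of satisfiability problems. STOC 1978.

[Schr] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
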